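# On the Number of Regular Graphs with Given Girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $g\ge3$ we determine, up to a factor $1+o(1)$, the number of $d$-regular graphs on $n$ labelled vertices with no cycle of length at most $g$. The formula holds for $3\le d\le c\,n^{1/(g-1)}$, whereas that of McKay, Wormald and Wysocka requires $d=o(n^{1/(2g-1)})$. The exponent $1/(g-1)$ is best possible, and for odd $g$ only the constant $c$ can be improved.

We show that the expansion in powers of $1/n$ for fixed $d$ remains valid in the whole range. An analysis of connected diagrams then shows that only a bounded number of its terms matter.

## 1. Introduction

The enumeration of regular graphs without short cycles goes back to Bollobás [1] and Wormald [15]. Let $R_g(n,d)$ be the number of simple $d$-regular graphs on $[n]$ with girth greater than $g$, where $nd$ is even. The pairing model gives
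$$R_g(n,d)=\frac{(nd-1)!!}{(d!)^n}\,P_g(n,d),\tag{1.1}$$
where $P_g$ is the probability that a random pairing has no cycle of length $1,\dots,g$. For fixed $d$ the numbers of these cycles are asymptotically independent Poisson variables, so that
$$P_g(n,d)=\exp\Big\{-\sum_{k=1}^g\mu_k+o(1)\Big\},\qquad \mu_k=\frac{(d-1)^k}{2k}.\tag{1.2}$$
McKay, Wormald and Wysocka [10] proved (1.2) when $(d-1)^{2g-1}=o(n)$, also allowing $g$ to grow. This is the widest published range known to us for an asymptotic formula with general $g$. Poisson approximation in total variation holds further [5], but it does not determine probabilities as small as $P_g$.

The natural parameter of the problem is
$$\lambda=d^{\,g-1}/n,$$
roughly the expected number of $g$-cycles through an edge. For random graphs with no constraint on the degrees, the probability of avoiding a cycle is known asymptotically when $\lambda\le n^{-\varepsilon}$, by the work of Stark and Wormald [14] and of Mousset, Noever, Panagiotou and Samotij [11]. The number of terms in their formulas grows as $\varepsilon\to0$. For triangles and small constant $\lambda$, logarithmic asymptotics were obtained in [4].

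Here we solve the regular problem for all $\lambda$ below a constant. For every fixed $g\ge3$ there are $c_g>0$ and Laurent polynomials $Q_b$ with rational coefficients such that
$$R_g(n,d)=\frac{(nd-1)!!}{(d!)^n}\exp\Big\{\sum_{b=0}^{14g}\frac{Q_b(d)}{n^b}+O\big(n^{-1/(g-1)}\big)\Big\}\tag{1.3}$$
uniformly for $d\ge3$ and $\lambda\le c_g$. We have $Q_0=-\sum_k\mu_k$, and each $Q_b$ is computed from a finite list of multigraphs.

When $\lambda$ is constant, a random regular graph contains many tree-like clusters of short cycles of every fixed size. The sum in (1.3) is finite because regularity cancels their contributions.

Several of our tools are classical. Cumulants are represented by connected diagrams as in [8]; diagrams made of cycles glued along edges were used for Erdős–Rényi graphs by Khorunzhiy [6]. Centred subgraph counts were studied by Janson [3] and, in regular graphs, by Sah and Sawhney [13]. We also use a switching in the manner of [9, 10], and iterate the resulting relation like the Kirkwood–Salsburg equations [12].

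Section 2 defines the $Q_b$, and Section 3 bounds their degrees. Section 4 states and proves the main theorem. In Section 5 we evaluate $Q_1$ and show where (1.3) fails. Section 6 is a summary.

## 2. The pairing model

Throughout, $g\ge3$ is fixed and all constants may depend on it.

### 2.1 Pairings and short cycles

Take $N=nd$ points, divided into $n$ cells of size $d$, and let $M$ be a uniform perfect matching of the points. Contracting the cells turns any partial matching $F$ into a multigraph, and we apply graph terminology to $F$ accordingly. A loop is a 1-cycle, and two parallel edges form a 2-cycle. A cycle is *short* if its length is at most $g$. Let $X_k(F)$ count the $k$-cycles of $F$, and put $X=X_1+\dots+X_g$. Thus $P_g=\mathbf P(X(M)=0)$.

Given $F\subset M$, any $u$ further disjoint pairs lie in $M$ with probability $\prod_{i<u}(N-2|F|-2i-1)^{-1}$. In particular,
$$\mathbf E X_k=\frac{(n)_k\,(d(d-1))^k}{2k\prod_{i<k}(N-2i-1)},\tag{2.1}$$
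where $(n)_k$ is the falling factorial. For $\mathbf s\in\mathbb C^g$ define
$$z(F)=\mathbf E\Big[\prod_{k=1}^g(1-s_k)^{X_k(M)-X_k(F)}\,\Big|\,F\subset M\Big].\tag{2.2}$$
This depends on $F$ only through its isomorphism type.

### 2.2 The expansion at fixed degree

**Lemma 2.1.** *Fix $d\ge3$ and the type of $F$. As $n\to\infty$, there is an asymptotic expansion*
$$z(F)\sim e^{-\sum_k s_k\mu_k}\Big(1+\sum_{b\ge1}Z_{F,b}\,n^{-b}\Big),\qquad Z_{F,b}\in\mathbb Q[\mathbf s,d,d^{-1}],$$
*uniformly for $\mathbf s$ in compact sets.*

*Proof.* Each short cycle of $M$ shares a cell with boundedly many others. The expected number of families of $r$ cell-disjoint short cycles avoiding $F$ is at most $C^r/r!$. Hence every exponential moment of $X$, conditional on $F\subset M$, is bounded in $n$.

Expand $\prod_C(1-s_{|C|}1_{C\subset M})$, where $C$ runs over the possible short cycles not contained in $F$. Group the terms by the union $U$ of the sets $C\setminus F$. The *order* of $U$ is $|U|$ minus the number of cells met by $U$ and not by $F$.

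Delete the isolated cycles of $F\cup U$ that lie in $U$. The remaining part $U_0$ has the same order. Build $U_0$ cycle by cycle, one component after another, adding a new pair at each step. A cycle that meets $F$ or an earlier cycle raises the order. Any other cycle leaves the order unchanged and is followed by one that raises it. So $U_0$ has at most $2gb$ pairs if its order is $b$.

Likewise, every $U$ of order greater than $L$ contains a union of order greater than $L$ with at most $2g(L+1)$ pairs. Such a union occurs in $M$ with probability $O(n^{-L-1})$. By Cauchy–Schwarz, the terms of order greater than $L$ contribute $O(n^{-(L+1)/2})$ in total.

Finitely many types of $U_0$ remain. For a type of order $b$, the expected number of copies is $n^{-b}$ times a power series in $1/n$ over $\mathbb Q[d,d^{-1}]$. Suppose that $F\cup U_0$ has $v$ cells and $e$ pairs. Adding $r_k$ isolated $k$-cycles for each $k$, with $V=\sum kr_k$, multiplies its contribution by
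$$\prod_k\frac{(-s_k\mu_k)^{r_k}}{r_k!}\ \prod_{i<V}\frac{1-(v+i)/n}{1-(2e+2i+1)/(nd)}.\tag{2.3}$$
The second product is at most $C^V$, so the terms with $V>n^{1/4}$ are negligible to all orders. For the other terms it has a Taylor expansion in $1/n$, with coefficients polynomial in $V$ and $1/d$ and remainder $O((1+V)^{2L+2}n^{-L-1})$. Summing over the $r_k$ proves the lemma, since $L$ is arbitrary. ∎

We define $Q_b$ by
$$\log z(\emptyset)\sim\sum_{b\ge0}Q_b(\mathbf s;d)\,n^{-b},\qquad Q_b(d)=Q_b(1,\dots,1;d).\tag{2.4}$$
The proof shows how to compute $Q_b$ from the unions of short cycles with at most $2gb$ edges.

## 3. Centred cycles and connected diagrams

Call a series in $1/n$ over $\mathbb Q[d,d^{-1}]$ *good* if each of its monomials $d^an^{-b}$ satisfies
$$a\le(g-1)b+g-b/14.\tag{3.1}$$
Multiplication by $1/d$, $1/n$ or $d/n$ preserves this property. In this section we prove that $\sum_bQ_b(d)n^{-b}$ is good. All expansions are taken at fixed $d$.

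### 3.1 Centring the cycles

For an edge or loop $e$ on $[n]$, let $A_e$ be the number of pairs of $M$ lying over $e$. If $e$ is not a loop, its mean is $p=d^2/(N-1)$. For a $g$-cycle $C$ of the complete graph $K_n$ put
$$Y_C=\prod_{e\in C}\frac{A_e-p}{1-p}.$$
Write $X'=X_1+\dots+X_{g-1}$.

**Lemma 3.1.** *For $|s|\le1$ and large $n$, on the event $X'=0$,*
$$\prod_C(1-sY_C)=e^{\Lambda(s)}\,(1-\tilde s(s))^{X_g}.\tag{3.2}$$
*The functions $\Lambda$ and $\tilde s$ are non-random and expand in $\mathbb Q[s,d,d^{-1}][[1/n]]$. Moreover, $\tilde s(1)=1$ and $\Lambda(1)$ is good.*

*Proof.* On this event $M$ defines a simple $d$-regular graph $G$ of girth at least $g$. A forest with $c$ components and $i<g$ edges has $n^cd^i$ homomorphisms into $G$. Classify them by the vertices they identify. A quotient containing a loop or a cycle has no embedding in $G$, and the other quotients are forests with no more components or edges. By induction on the number of vertices, the number of embeddings of the forest is independent of $G$ and lies in $n^cd^i\,\mathbb Z[1/n,1/d]$.

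Let $N_i$ count the pairs $(C,S)$, where $S$ consists of $i$ edges common to $C$ and $G$. Then $N_g=X_g$. For $i<g$, the number $N_i$ is a non-random element of $n^{g-i}d^i\,\mathbb Q[1/n,1/d]$.

If exactly $j$ edges of $C$ lie in $G$, then $Y_C=(-q)^{g-j}$ with $q=p/(1-p)$. Put
$$\gamma_i=\sum_{j\le i}(-1)^{i-j}\binom ij\log\big(1-s(-q)^{g-j}\big).$$
For $|s|<1$, binomial inversion gives $\sum_C\log(1-sY_C)=\sum_{i\le g}\gamma_iN_i$. This is (3.2) with $\Lambda=\sum_{i<g}\gamma_iN_i$ and $1-\tilde s=e^{\gamma_g}$, and it extends to $|s|=1$ by continuity.

The function $e^{\gamma_g}$ contains the factor $1-s$, so $\tilde s(1)=1$. For $i<g$, the power series $\gamma_i$ in $q$ is divisible by $q^{g-i}$. Hence the monomials of $\Lambda$ have $a\le g+b$, which implies (3.1). ∎

### 3.2 Cumulants of edges

Let $\Gamma$ be a multigraph on $[n]$ with $r$ distinguishable edges, of which $r_e$ lie over $e$ and $\ell$ are loops. Its factorial moment is
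$$m(\Gamma)=\mathbf E\prod_e(A_e)_{r_e}=\frac{2^{-\ell}\prod_v(d)_{\deg v}}{\prod_{i<r}(N-2i-1)}.\tag{3.3}$$
Define the factorial cumulants $\kappa$ by $m(\Gamma)=\sum_\pi\prod_{\beta\in\pi}\kappa(\beta)$, where $\pi$ runs over the partitions of the edge set. Let $\mathcal R=\mathbb Q[[1/d,1/n]]$. The next proof uses the quasi-factorization argument of Féray [2].

**Lemma 3.2.** *If $\beta$ has $r$ edges forming $c$ connected components, then*
$$\kappa(\beta)\in d\,n^{-(r+c-1)}\,\mathcal R.$$

*Proof.* By Möbius inversion, write
$$m(\Gamma)=\prod_{e\in\Gamma}m(e)\prod_{S\subset\Gamma,\ |S|\ge2}(1+\omega(S)).$$
Up to terms additive over the edges, $\log m(\Gamma)$ equals
$$\sum_{j\ge1}\Big(d^{-j}\sum_v p_j(\deg v)+N^{-j}\,\bar p_j(r)\Big),$$
where $p_j$ and $\bar p_j$ are polynomials of degree $j+1$. The Möbius transform of the $j$-th term vanishes on sets with more than $j+1$ edges. That of $p_j(\deg v)$ also vanishes unless all the edges contain $v$. Therefore $\omega(S)\in d^{1-|S|}\mathcal R$ always, and $\omega(S)\in N^{1-|S|}\mathcal R$ if the edges of $S$ have no common vertex.

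Expanding the product shows that $\kappa(\beta)/\prod_em(e)$ is the sum of $\prod_S\omega(S)$ over the connected hypergraphs with ground set $\beta$. Such a hypergraph has $\sum(|S|-1)\ge r-1$. The sets $S$ without a common vertex contribute at least $c-1$ to this sum. Since $m(e)\in(d/n)\mathcal R$, the lemma follows. ∎

### 3.3 Sums over connected diagrams

A *diagram* consists of a multigraph, a partition of its edges into *blocks*, and a finite list of cycles whose union is the multigraph. These cycles are its *elements*. An element is either *centred*, of length $g$, or *plain*, of length less than $g$. Two centred elements are *twins* if they coincide once parallel edges are identified. We require three properties.

* **(D1)** The elements are connected under the relation of meeting a common block or being twins.
* **(D2)** Twins have no common edge.
* **(D3)** No block is a single edge lying in a centred element and in no other element.

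For a diagram with $v$ vertices, let $a$ be the number of blocks and put
$$b=\sum_\beta\big(r(\beta)+c(\beta)-1\big)-v.\tag{3.4}$$
Consider the function
$$H(s,t)=\log\mathbf E\Big[(1-t)^{X'}\prod_C(1-sY_C)\Big].$$

**Lemma 3.3.** *Each Taylor coefficient of $H$ at $(0,0)$ is a finite sum over types of diagrams. The term of a diagram belongs to $d^an^{-b}(1-p)^{-j}\mathcal R$ for some integer $j\ge0$.*

*Proof.* The variable $X'$ is a sum over cycles on $[n]$ of length less than $g$. The summand is $A_e$ for a loop, $(A_e)_2/2$ for a 2-cycle, and $\prod A_e$ otherwise. Consider a mixed moment of such summands and of some variables $(1-p)^gY_C$.

Ignore the centring at first. Classify the choices of pairs of $M$ by which edges of different cycles receive the same pair. The moment becomes a linear combination of terms $m(\Gamma)$, and hence of products $\prod\kappa(\beta)$ over partitions into blocks. A single edge that is not a loop has $\kappa=p$. Subtracting $p$ therefore removes exactly the terms that violate (D3). The remaining terms factor over the classes of elements connected through blocks. So the joint cumulant is the sum of the terms with one class.

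For a nonempty set $\mathcal T$ of $g$-cycles of $K_n$, put
$$\zeta(\mathcal T)=(-s)^{|\mathcal T|}\sum_{j\ge0}\frac{\log^j(1-t)}{j!}\,\mathrm{Cum}\big((Y_C)_{C\in\mathcal T},\underbrace{X',\dots,X'}_{j}\big).$$
Apply the moment–cumulant formula to the measure tilted by $(1-t)^{X'}$. It expresses $e^{H(s,t)-H(0,t)}$ as the sum of $\prod\zeta(\mathcal T)$ over families of disjoint sets $\mathcal T$. By the formal Mayer expansion [8, 12], the logarithm is a sum of products $\zeta(\mathcal T_1)\cdots\zeta(\mathcal T_k)$ over tuples with connected intersection graph. The coefficients are rational and depend only on that graph.

Expand each $\zeta(\mathcal T_i)$ as above, regarding edges that come from different $i$ as distinct. This gives (D1). Twins come from different sets $\mathcal T_i$, which gives (D2). The term $H(0,t)$ contributes diagrams with plain elements only. Each type has $(n)_v$ labellings up to a constant factor, and Lemma 3.2 completes the proof. ∎

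### 3.4 The number of blocks

**Lemma 3.4.** *Every diagram satisfies (3.1).*

*Proof.* Put $\delta=(g-1)b+g-a$. We must show that $b\le14\delta$.

We add the elements one at a time, computing $a$, $b$ and $\delta$ for the part built so far. After the first step, an element is *available* if it meets a block already present or is the twin of an element already present. By (D1), all elements can be added in this way.

Let $I$ be the bipartite incidence graph between the vertices and the blocks present. It is connected at every stage. Writing $\rho$ for the cycle rank of a multigraph, we have
$$b+1=\rho(I)+\sum_\beta\rho(\beta).\tag{3.5}$$
None of these ranks can decrease.

*Three kinds of steps.* A step after the first that creates $j$ blocks has $\Delta\delta=(g-1)\Delta b-j$.

Suppose its element meets an old block, so that $j\le g-1$. If $j\ge1$, go round the element and record the blocks and the vertices where the block changes. This gives a closed trail of $I$ through a new block, so $\Delta b\ge1$. There are thus three possibilities.

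* The step is *idle*: $j=\Delta b=0$.
* The step is *free*: $j=g-1$ and $\Delta b=1$.
* The step is *costly*: $\Delta\delta\ge\max(1,\Delta b)$.

If the element meets no old block, it is a twin. It then has no new vertices, so $\Delta b\ge g\ge j$ and the step is costly.

We call the first step free if it creates $g$ blocks, in which case $b=\delta=0$. Otherwise $\delta\ge\max(1,b)$ after this step, and we call it costly. Let $n_f$ and $n_c$ be the numbers of free and costly steps. Then
$$n_c\le\delta,\qquad b\le n_f+\delta.\tag{3.6}$$
It remains to find an order with $n_f\le13n_c$.

*Free steps.* A free step after the first adds a centred element with one edge $xy$ in an old block. Its other edges form a path of $g-1$ one-edge blocks. The term of the old block in (3.4) grows by at least the number of new vertices among $x,y$. So $\Delta b=1$ forces all $g-2$ inner vertices of the path to be new.

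Call the blocks created by free steps *fresh*, and likewise their original edges. There are at least $(g-1)n_f$ fresh blocks. By (D3), each is *reused*, that is, met by a later element. Every fresh edge has an endpoint created at the same step, and this assigns at most two fresh edges to a vertex. Hence
$$\text{any $k$ vertices span at most $2k$ fresh edges.}\tag{3.7}$$

*Idle steps.* No rank in (3.5) changes at an idle step. So an old vertex gains no new incidence, a new vertex is incident to only one block, and no block gains a cycle.

Suppose an idle element meets a block that currently consists of one edge $uu'$, with $u\ne u'$. It cannot lie entirely in that block. The ends of each of its maximal arcs in the block are incident to two blocks. They are therefore old, and so they are $u$ and $u'$. Since the block gains no cycle, the element meets it exactly in the original edge.

*The order.* Take a free step only when every available step is free. Divide the process into *phases*, which begin at the first step and at each later free step.

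A free step is never immediately followed by an idle one. Indeed, the idle element would have to meet one of the blocks just created, since otherwise it would have had priority. It would then contain one of the new edges. The new inner vertices are incident only to their two fresh blocks, so it would contain the whole new path, or the whole first cycle. Having length at most $g$, it would be a twin sharing an edge, contrary to (D2). Thus a phase without costly steps is a single free step, and it reuses at most one block.

Now take a phase, other than the first, with $w\ge1$ costly steps. We count the fresh blocks first reused in it. At most $g-1$ of them were created in this phase. By the priority rule, each element of the phase has at most one edge in blocks from earlier phases. So the free and costly steps reuse at most $1+w$ earlier blocks.

Suppose an idle element is the first to reuse an earlier fresh block $uu'$. Its other edges at $u$ and $u'$ lie in blocks created in this phase. The incidences of $u$ and $u'$ with those blocks were made by steps of this phase that are not idle. Such steps contain at most $2+gw$ vertices from earlier phases. By (3.7), there are at most $2(2+gw)$ such blocks $uu'$.

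The total for the phase is at most $1+(3g+4)w$. If the first phase has a costly step, its total is at most $g$. Summing over the phases gives
$$(g-1)n_f\le n_f+(3g+4)n_c.$$
Since $(3g+4)/(g-2)\le13$, we obtain $n_f\le13n_c$. ∎

**Lemma 3.5.** *The degree of $Q_b(d)$ is at most $(g-1)b+g-\lceil b/14\rceil$.*

*Proof.* Each coefficient in $s$ of $\prod_C(1-sY_C)$ is a finite linear combination of counts of fixed multigraphs. By Lemma 2.1, the coefficient of $s^k$ in $H(s,t)$ therefore has an expansion in powers of $1/n$ over $\mathbb Q[t,d,d^{-1}]$, uniformly for bounded $t$. By Lemmas 3.3 and 3.4, its coefficient at each power of $t$ is good. Hence its value at $t=1$ is good.

On the other hand, Lemma 3.1 gives
$$H(s,1)\sim\Lambda(s)+\sum_bQ_b(1,\dots,1,\tilde s(s);d)\,n^{-b}.$$
The right side lies in $\mathbb Q[s,d,d^{-1}][[1/n]]$, and we have just seen that its coefficient at each power of $s$ is good. Setting $s=1$ shows that $\Lambda(1)+\sum_bQ_b(d)n^{-b}$ is good. So is $\Lambda(1)$. ∎

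## 4. Uniformity in the degree

### 4.1 The asymptotic formula

**Theorem 4.1.** *For every $g\ge3$ there is $c_g>0$ such that, for every fixed $L\ge0$,*
$$\log P_g(n,d)=\sum_{b=0}^L\frac{Q_b(d)}{n^b}+O\Big(\lambda^{L+1}d^{\,g-\lceil(L+1)/14\rceil}\Big)\tag{4.1}$$
*as $n\to\infty$, uniformly over $d\ge3$ with $nd$ even and $\lambda\le c_g$.*

**Corollary.** *Formula (1.3) holds in this range, and so does $\log P_g=-(1+O(\lambda/d))\sum_k\mu_k$.*

These are the cases $L=14g$ and $L=0$. For the first, note that $\lambda^{1/(g-1)}/d=n^{-1/(g-1)}$.

### 4.2 A switching relation

From now on $s_1=\dots=s_g=s\in[0,1)$. For an integer $K\ge1$ put
$$J=(g+2)(K+2),\qquad T=(J+g+2)^2.$$
Call $(d,n)$ *admissible* for $K$ if
$$d\ge3,\qquad nd\text{ is even},\qquad\lambda\le c_0,\qquad n\ge(C_0K)^{C_0}.$$
Here $1/c_0$ and $C_0$ are large even integers depending only on $g$. They make $\lambda$ and $T^gd^{g-2}/n\le T^gn^{-1/(g-1)}$ as small as we need. In this subsection $(d,n)$ is admissible.

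Between two given cells there are at most $n^{\ell-1}d^{2\ell}=N^\ell d^\ell/n$ possible paths of $\ell$ pairs. Let $W$ be a partial matching with at most $T$ pairs, and let $e\in W$. Choosing $C\cap W$ first and then filling the gaps gives
$$\sum_{C\text{ short},\ e\in C\not\subset W}N^{-|C\setminus W|}\le\eta:=\lambda+O(T^gd^{g-2}/n).\tag{4.2}$$
Indeed, a gap of length $g-1$ occurs only when $C\cap W=\{e\}$. The same count gives
$$\mathbf E[X\mid W\subset M]=O(d^g+T^g).\tag{4.3}$$

Let $F^+=F+x_1x_2$ be a partial matching, and put $N'=N-2|F|$. Choose distinct points $x_3,x_4$ uniformly outside $F^+$. Let $M^-\supset F$ be a uniform perfect matching of all points except $x_1,\dots,x_4$. Define
$$M_1=M^-+x_1x_2+x_3x_4,\qquad M_2=M^-+x_1x_3+x_2x_4,$$
$$\Phi_1=(1-s)^{X(M_1)-X(M^-)-X(F^+)+X(F)},\qquad\Phi_2=(1-s)^{X(M_2)-X(M^-)}.$$
Both $\Phi_i$ lie in $[0,1]$. Comparing exponents gives
$$\mathbf E\big[(1-s)^{X(M_1)-X(F^+)}\Phi_2\big]=\mathbf E\big[(1-s)^{X(M_2)-X(F)}\Phi_1\big].\tag{4.4}$$
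The matching $M_1$ is uniform among those containing $F^+$. The matching $M_2$ is uniform among those containing $F$ but not $x_1x_2$. So if both $\Phi_i$ are replaced by $1$, the two sides of (4.4) become
$$z(F^+)\qquad\text{and}\qquad z(F)+\frac{z(F)-(1-s)^{X(F^+)-X(F)}z(F^+)}{N'-2}.\tag{4.5}$$

**Lemma 4.2.** *If $|F|\le T$, then $z(F)\le2^{|F|}z(\emptyset)$.*

*Proof.* We show that $z(F^+)\le2z(F)$ when $|F^+|\le T$. The right side of (4.4) is at most $z(F)(N'-1)/(N'-2)$.

Given $M_1$, the point $x_3$ is uniform outside $F^+$, and $x_4$ is its partner. Suppose $\Phi_2<1$. Then either $x_3x_4$ lies on a short cycle of $M_1$, or one of its cells is within distance $g-1$ of a cell of $x_1x_2$. This allows at most $2gX(M_1)+8d^g$ choices of $x_3$.

Tilting by the decreasing function $(1-s)^X$ does not increase the mean of $X$. By (4.3), the left side of (4.4) is therefore at least $(1-O(\lambda+T^g/N))\,z(F^+)$. ∎

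**Lemma 4.3.** *If $|F^+|\le T-J-g-1$, then*
$$z(F^+)=z(F)+\sum_\iota\xi_\iota\,z(F_\iota)+\varepsilon,\qquad|\varepsilon|\le2^{-J}4^{|F^+|}z(\emptyset).\tag{4.6}$$
*The finite index set depends only on $J$ and the type of $(F^+,x_1,x_2)$. Each index has an integer $u_\iota\in[0,J]$ with $|F_\iota|\le|F^+|+u_\iota+1$, and the following hold.*

1. *$\sum_\iota|\xi_\iota|\,64^{u_\iota+1}\le1/4$.*
2. *As a function of $(d,n)$, the coefficient $\xi_\iota$ is a constant depending on $s$, multiplied by at most $4u_\iota+4$ factors $n-i$ or $d-i$, and divided by factors $nd-i$. Always $0\le i\le2T$.*
3. *For fixed $d,K$ and $n\to\infty$, we have $\xi_\iota=O(n^{-\max(1,u_\iota/g)})$ and $\varepsilon=O(n^{-J/g})$.*

*Proof.* Fix $x_3,x_4$. The definition of $\Phi_i$ makes sense when $V=M^-\setminus F$ is any partial matching of the remaining points. Write $\Phi_i(V)=\sum_{U\subset V}\varphi_i(U)$. Möbius inversion gives $|\varphi_i(U)|\le2^{|U|}$.

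Let $W_i$ consist of $F$ and the two pairs of $M_i\setminus M^-$. The function $\Phi_i$ is a product over short cycles through these two pairs. Hence $\varphi_i(U)=0$ unless $U$ is a union of sets $C\setminus W_i$ for such cycles $C$. Call these unions *relevant*.

A set of $u\le J+g$ pairs lies in $V$ with probability $\pi_u\le(2/N)^u$. Build a relevant set one cycle at a time, adding a new pair at each step, and apply (4.2). This gives
$$\sum_{U\text{ relevant},\ 1\le|U|\le J+g}128^{|U|}\pi_{|U|}\le\sum_{k\ge1}(2\cdot256^g\eta)^k\le10^{-3}.\tag{4.7}$$
A set $U$ needs at least $|U|/g$ steps.

Truncate the expansion of $\Phi_i$ at $|U|\le J$. There is no error unless the largest relevant subset of $V$ has more than $J$ pairs. In that case every relevant $U\subset V$ with $|U|\le J$ extends to a relevant $U'\subset V$ with $J<|U'|\le J+g$. So the error is at most $\sum_{U'}4^{|U'|}$, summed over all such $U'$.

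Insert the truncated expansions into (4.4). A term $(x_3,x_4,U)$ gives $z(W_{3-i}\cup U)$, multiplied by
$$\frac{\varphi_i(U)\,\pi_{|U|}}{(N'-2)(N'-3)}$$
and by a nonnegative power of $1-s$.

We have $\varphi_i(\emptyset)=1$ unless $x_3,x_4$ share a cell or one of them lies in a cell met by $F^+$. This has probability $O(T/n)$. Separating the terms (4.5) yields the identity in (4.6). We set $u_\iota=|U|$, and $u_\iota=0$ for the terms with denominator $N'-2$.

Property 1 follows from (4.7). The bound on $\varepsilon$ follows from (4.7) and Lemma 4.2. Property 3 follows because $\eta=O(1/n)$ for fixed $d,K$.

Finally, group the terms by the type of $(x_3,x_4,U)$ relative to $F^+$. Up to a constant, the number of terms of a type has one factor $d-i$ for each new point and one factor $n-i$ for each new cell. It vanishes if the type needs a degree larger than $d$. This is property 2. ∎

### 4.3 Proof of Theorem 4.1

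**Lemma 4.4.** *Let $(d_1,n_1)$ be admissible for $K$. Then*
$$|Q_b(d_1)|\le C\,d_1^g\,n_1^b\qquad(b\le K).\tag{4.8}$$
*If $d_1\ge6T$, the same bound holds for $Q_b(d)$ on the complex circle $|d|=d_1$. For $n\ge2n_1$ with $nd_1$ even,*
$$\Big|\log P_g(n,d_1)-\sum_{b\le K}Q_b(d_1)n^{-b}\Big|\le C\,d_1^g\,2^{-K}.\tag{4.9}$$
*The constant $C$ depends only on $g$.*

*Proof.* For each type of nonempty matching, fix a choice of the pair $x_1x_2$. Start from a $k$-cycle $C_k$, with $k\le g$, and substitute (4.6) into itself $J$ times. A branch stops when it reaches $\emptyset$. All matchings that occur satisfy the size condition of Lemma 4.3.

Let $f_k(s;d,n)$ be the sum of the coefficients of the stopped branches. It is a rational function of $d$ and $n$. With the weights $4^{|F|}$, each substitution contracts by a factor at most $1/4+1/4$. By Lemma 4.2, at every admissible pair,
$$|z(C_k)/z(\emptyset)-f_k|\le3\cdot4^g\,2^{-J}.$$
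Differentiating (2.2), we obtain
$$-\partial_s\log z(\emptyset)=\sum_k\mathbf EX_k\,\frac{z(C_k)}{z(\emptyset)}=h+O(d^g2^{-J}),\qquad h:=\sum_k\mathbf EX_k\,f_k.\tag{4.10}$$

By properties 2 and 3, $h$ is holomorphic in $n$ for $|nd|>2T$, including at infinity. Its Taylor coefficients there are Laurent polynomials in $d$. To identify them, fix $d$ and let $n\to\infty$.

Consider a branch that has not stopped. Let $\sigma$ be the sum of $\max(1,u_\iota/g)$ over its $\xi$-steps. There are at most $\sigma$ such steps, and they add at most $(g+1)\sigma$ pairs. Every other step removes a pair. Hence $J\le g+(g+2)\sigma$, and so $\sigma>K+1$.

By property 3, the error in (4.10) is then $O(n^{-K-1})$. Lemma 2.1 shows that, for $b\le K$, the coefficient of $n^{-b}$ in $h$ is $-\partial_sQ_b(s,\dots,s;d)$.

Now let $n$ be complex with $|n|=n_1$. Let either $d=d_1$, or $|d|=d_1\ge6T$. Compared with its value at $(d_1,n_1)$, each numerator factor in property 2 at most doubles in modulus, and no denominator factor decreases. So $|\xi_\iota|$ grows by at most $16^{u_\iota+1}$.

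By property 1, the weighted contraction persists. Thus $|f_k|\le4^g$, and (2.1) gives $|h|\le Cd_1^g$. Cauchy's estimate, integrated over $s$, proves (4.8) and its complex version. For $n\ge2n_1$ it also bounds the tail of $h$ beyond order $K$ by $Cd_1^g2^{-K}$. Integrating (4.10) over $[0,1)$ proves (4.9). ∎

*Proof of Theorem 4.1.* Take $c_g=c_0/4$ and $K=\lceil\log^2n\rceil$. By (4.9) with $n_1=2\lfloor n/4\rfloor$, the sum $\sum_{b\le K}Q_b(d)n^{-b}$ approximates $\log P_g$ to within every negative power of $n$. We claim that
$$|Q_b(d)|\,n^{-b}\le C\,n^{2-b/(56g)}\qquad(b\le K).\tag{4.11}$$
If $d<n^{1/(2g)}$, this follows from (4.8) with $d_1=d$ and $n_1=2\lceil\sqrt n\rceil$.

Otherwise take $d_1=\lfloor\sqrt d\rfloor$ and $n_1=d_1^{g-1}/c_0$. For large $n$ this pair is admissible and $d_1\ge6T$. By Lemma 3.5,
$$Q_b(d)=\sum_{\delta\ge b/14}Q_{b,\delta}\,d^{(g-1)b+g-\delta}.$$
Cauchy's estimate on the circle of radius $d_1$ gives $|Q_{b,\delta}|\le Cc_0^{-b}d_1^{\delta}$. Therefore
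$$|Q_b(d)|\,n^{-b}\le Cd^g(\lambda/c_0)^b\sum_{\delta\ge b/14}d^{-\delta/2}\le C'd^{\,g-b/28},$$
which proves (4.11).

Choose a constant $L'>L$ so large that, by (4.11), the terms with $L'<b\le K$ sum to $O(n^{-L-1})$. This is within the error of (4.1). By Lemma 3.5, each of the finitely many terms with $L<b\le L'$ is $O(\lambda^bd^{\,g-\lceil b/14\rceil})$, which is also within that error. ∎

## 5. The first correction and the end of the range

### 5.1 The coefficient $Q_1$

Put $x=d-1$, $\alpha_1=\sum_kk\mu_k$ and $\alpha_2=\sum_kk^2\mu_k$. There are three contributions of order $1/n$ in Lemma 2.1.

* Isolated cycles give $-\frac12(\alpha_1^2-\alpha_2+\alpha_1)+\frac1d(\alpha_1^2-\alpha_2)$, by (2.3).
* Two cycles with one common vertex give $\alpha_1^2(d-2)(d-3)/(2dx)$.
* Three paths with common ends and ordered lengths $i,j,k\ge1$ have weight $(d-2)^2x^{i+j+k-1}/(12d)$. Their coefficient is $1$ if exactly two of the three cycles are short, $2$ if all three are, and $0$ otherwise.

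Summing the geometric series gives
$$Q_1(d)=-\frac{1}{4d}\Big(gx^{g+1}+\sum_{k=1}^gx^k\Big)-\frac{(d-2)^2}{12d}\sum_{\substack{i,j,k\ge1\\ i+j,\ j+k,\ i+k\le g}}x^{i+j+k-1}.\tag{5.1}$$
The leading term is $-d^{3g/2}/12$ for even $g$ and $-d^{(3g-1)/2}/4$ for odd $g$. Setting $g=2$ recovers the term $-d^3/(12n)$ of McKay and Wormald [9].

By Theorem 4.1 with $L=1$, the Poisson formula (1.2) holds when $d^{\lfloor3g/2\rfloor}=o(n)$ and fails when $d^{\lfloor3g/2\rfloor}\asymp n$. Correction terms are therefore necessary in (1.3).

### 5.2 Failure at larger degrees

Suppose $d\to\infty$ and $1\le\lambda=O(\log n)$. By Lemma 3.5, the sum in (1.3) equals $-(1+o(1))\lambda N/(2g)$.

First let $\lambda\sim2g\log n$. Since $(N-1)!!/(d!)^n\le n^{N/2}$ for large $d$, the right side of (1.3) tends to zero. It cannot be asymptotic to an integer. So the exponent $1/(g-1)$ cannot be increased for any $g$.

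Now let $g$ be odd, let $n$ be even, and let $\lambda$ tend to a constant greater than $g\log2$. The pairing is bipartite with respect to a fixed equal division of the cells with probability $(N/2)!/(N-1)!!\ge2^{-N/2}$. Conditionally on this event it is a uniform bijection, and its short cycles have length at most $g-1$.

Lu and Székely [7] showed that, for events prescribing some values of a uniform bijection, joining the incompatible events gives a negative dependency graph for the local lemma. The short cycles through a given point have total probability $O(d^{g-2}/n)=o(1)$. The local lemma, with weights twice the probabilities, shows that none occurs with probability at least $e^{-O(d^{g-1})}$. Hence
$$\log P_g\ge-\tfrac12N\log2-O(n),$$
which contradicts (1.3).

## 6. Summary

For each fixed $g$, formula (1.3) counts the $d$-regular graphs of girth greater than $g$ for all degrees up to a constant multiple of $n^{1/(g-1)}$. For girth at least five, for example, the range grows from $d=o(n^{1/7})$ to $d\le cn^{1/3}$. The same finitely many coefficients serve throughout, and they are those of the expansion at fixed degree.

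We have not optimized $c_g$ or the number $14g$, and only $Q_0$ and $Q_1$ have been put in closed form. For odd $g$ the range is optimal up to a constant factor. For even $g$ a factor of order $(\log n)^{1/(g-1)}$ in the degree remains undecided.
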